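\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\title{On the number of antichains in distributive lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a distributive lattice with $N$ elements. We show that both the width of $L$ and the binary logarithm of its number of antichains are at most
$$(1+o(1))\sqrt{\frac2\pi}\cdot\frac{N}{\sqrt{\log_2N}},$$
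which is best possible. This extends the asymptotic forms of the theorems of Sperner and Kleitman from Boolean lattices to all finite distributive lattices, and gives the sharp form of a theorem of Kahn and Saks [\emph{Discrete Math.} 63 (1987), 183--195]. We also show that a distributive lattice of dimension $D\ge2$ with $n^D$ elements has at most $2^{O(n^{D-1}/\sqrt D)}$ antichains. Thus the order of magnitude known for high-dimensional partitions is the largest possible. As an application, we bound the Ramsey numbers of monotone paths in every uniformity, and find the logarithm of one $4$-uniform family asymptotically. The main ingredient is a supersaturation theorem which uses no information about the levels of $L$.
\end{abstract}

\section{Introduction}

How large can an antichain in a partially ordered set be, and how many antichains are there? For the Boolean lattice these are the questions of Sperner and Dedekind, and a good part of extremal set theory has grown out of them. For a finite poset $P$, let $w(P)$ be its \emph{width}, the largest size of an antichain, and let $\A(P)$ be its number of antichains. Subsets of antichains are antichains, so
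$$w(P)\le\log_2\A(P).$$
Write $[n]^D$ for the product of $D$ chains with $n$ elements each. The theorems of Sperner \cite{Sperner} and Kleitman \cite{Kleitman} give
$$\log_2\A([2]^D)\sim w([2]^D)=\binom D{\lfloor D/2\rfloor}\sim\sqrt{\frac2\pi}\cdot\frac{2^D}{\sqrt D}.$$

The larger boxes have received much attention because $\A([n]^{d+1})$ equals the number $P_d(n)$ of $n\times\dots\times n$ $d$-dimensional partitions with entries in $\{0,\dots,n\}$. Moshkovitz and Shapira \cite{MS} conjectured that $\log_2\A([n]^D)$ has the order $n^{D-1}/\sqrt D$ of the width. Following Noel, Scott and Sudakov \cite{NSS}, who treated $n=3$, Pohoata and Zakharov \cite{PZ} proved that $\log_2\A([n]^D)\sim w([n]^D)$ for every fixed $n$. Falgas-Ravry, R\"aty and Tomon \cite{FRT} made this uniform in $n$, which settled the conjecture. For $n=3$, Jenssen, Park and Sarantis \cite{JPS} have found the asymptotics of $\A([3]^D)$ itself.

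Boxes are the simplest distributive lattices. By Birkhoff's theorem, the finite distributive lattices are exactly the lattices $J(P)$ of down-sets of finite posets $P$, ordered by inclusion. They include the free distributive lattices, and the lattice $J([n]^{d+1})$ formed by the high-dimensional partitions themselves. In this generality the sizes of the levels are unknown and the largest antichain need not be a level, so the methods developed for boxes do not apply. Faigle and Sands conjectured, and Kahn and Saks \cite{KS} proved, that nevertheless $w(L)=o(|L|)$ for distributive lattices $L$.

In this paper we determine asymptotically how wide a distributive lattice can be, and how many antichains it can have.

\begin{theorem}\label{main}
As $N\to\infty$, the maximum of $w(L)$ and the maximum of $\log_2\A(L)$ over all distributive lattices $L$ with $N$ elements are both
$$(1+o(1))\sqrt{\frac2\pi}\cdot\frac N{\sqrt{\log_2N}}.$$
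\end{theorem}

In particular, any $w$ sets, none containing another, generate at least $(\sqrt{\pi/2}-o(1))\,w\sqrt{\log_2w}$ sets under unions and intersections. We are not aware of an earlier proof of even the order of magnitude in Theorem \ref{main}. Distributivity cannot be weakened to modularity, since adding a top and a bottom to an antichain gives a modular lattice.

Theorem \ref{main} follows from a finer estimate, which involves one more parameter. The \emph{dimension} of $L=J(P)$ is $D=w(P)$. By Dilworth's theorem \cite{Dilworth}, this is the least number of chains whose product contains $L$ as a sublattice. It is also the largest $D$ for which $L$ has an interval isomorphic to $[2]^D$, and so $D\le\log_2|L|$.

\begin{theorem}\label{precise}
Let $L$ be a distributive lattice of dimension $D$, and let $m=\log_2|L|\ge2$. Then
$$\log_2\A(L)\le\left(\sqrt{\frac2\pi}+O\Big(\frac{\log m}{m^{1/4}}\Big)\right)\frac{|L|}{\sqrt{m+(m-D)/14}}.$$
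\end{theorem}

Here and below, all implied constants are absolute. Theorem \ref{precise} gives the upper bounds in Theorem \ref{main}. It also shows that a lattice which comes within a factor $1-o(1)$ of either maximum has a Boolean interval with $|L|^{1-o(1)}$ elements.

For the lower bounds, fix $\varepsilon>0$. Since $\log_23$ is irrational, for every large $N$ there are integers $j,k\ge0$, with $j$ bounded in terms of $\varepsilon$, such that $(1-\varepsilon)N\le2^k3^j\le N$. The middle level of $[2]^k\times[3]^j$ has $(1-o(1))3^j\binom k{\lfloor k/2\rfloor}$ elements. Placing a chain on top of this lattice gives a distributive lattice with exactly $N$ elements, and letting $\varepsilon\to0$ proves Theorem \ref{main}.

When the dimension is much smaller than $\log_2|L|$ a stronger bound holds, and the boxes take over the role of the Boolean lattice.

\begin{theorem}\label{dimension}
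Let $L$ be a distributive lattice of dimension $D\ge2$, and define the real number $n$ by $|L|=n^D$. Then
$$\log_2\A(L)=O\Big(\frac{n^{D-1}}{\sqrt D}\Big).$$
\end{theorem}

For $L=[n]^D$ this is the conjecture of Moshkovitz and Shapira. Theorem \ref{dimension} says that no distributive lattice of the same size and dimension exceeds the box by more than a constant factor in the exponent. For boxes with $n\ge3$ our bounds do not recover the leading constant of \cite{PZ,FRT}. We also leave open whether $|L|\le2^k$ implies the exact inequality $w(L)\le\binom k{\lfloor k/2\rfloor}$.

Our proofs owe a good deal to earlier work. The passage from supersaturation to counting is the graph container method of Kleitman and Winston \cite{KW}, which was brought to Dedekind's problem by Balogh, Treglown and Wagner \cite{BTW} and used in \cite{NSS,PZ,FRT}. In \cite{PZ,FRT}, supersaturation comes from weighted matchings between consecutive levels. We replace these by the couplings which the FKG inequality provides between the two answers to a question about a random element of $L$. The questions are chosen with the central element theorem of Linial and Saks \cite{LS}. Correlating a monotone function with the answers of a decision tree is an idea used on the Boolean cube by O'Donnell and Servedio \cite{OS}. The main new points are the gain from an unbalanced question (Lemma \ref{question}) and the random audits which make this gain usable (Lemma \ref{audit}). Together they give the sharp constant.

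Finally, our results apply to a Ramsey problem of Fox, Pach, Sudakov and Suk \cite{FPSS}. Let $N_k(q,n)$ be the least $N$ such that every $q$-coloring of the $k$-subsets of $\{1,\dots,N\}$ contains a monochromatic monotone path with $n$ edges. Put $L_2=[n]^q$ and $L_{k+1}=J(L_k)$. Moshkovitz and Shapira \cite{MS} proved that $N_k(q,n)=|L_k|+1$ for all $k,q,n\ge2$. The results on boxes quoted above therefore concern $N_3(q,n)$. Higher uniformities require counting antichains in the lattices $L_k$ with $k\ge3$, to which Theorem \ref{main} applies.

\begin{corollary}\label{ramsey}
For $k,q,n\ge2$ we have
$$\log_2N_{k+1}(q,n)\le(1+o(1))\sqrt{\frac2\pi}\cdot\frac{N_k(q,n)}{\sqrt{\log_2N_k(q,n)}},$$
where $o(1)\to0$ as $N_k(q,n)\to\infty$. This is sharp for $k=n=3$: as $q\to\infty$,
$$\log_2N_4(q,3)\sim w\big(J([3]^q)\big)\sim\sqrt{\frac2\pi}\cdot\frac{P_{q-1}(3)}{\sqrt{\log_2P_{q-1}(3)}}.$$
\end{corollary}

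\section{Proof of Theorem \ref{precise}}

Let $L=J(P)$, so that the elements of $L$ are subsets of $P$, and put
$$m_*=m+\frac{m-D}{14}.$$
We will often use that every antichain of $P$ has at most $D\le m$ elements. A set $X\subseteq L$ is \emph{convex} if it contains every element of $L$ lying between two of its members. Let $e(X)$ be the number of comparable pairs of distinct elements of $X$. Our supersaturation theorem reads as follows.

\begin{theorem}\label{super}
If $m\ge2$, then every convex set $X\subseteq L$ satisfies
$$|X|\le\left(\sqrt{\frac2\pi}+O\Big(\frac{\log m}{m^{1/4}}\Big)\right)\frac{|L|}{\sqrt{m_*}}+O\Big(\frac{\log m}m\Big)\,e(X).$$
\end{theorem}

Antichains are convex, so this already bounds the width. We prove Theorem \ref{super} in Section 2.1 and deduce Theorem \ref{precise} in Section 2.2. Both statements are trivial for bounded $m$, so we assume that $m$ is large.

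\subsection{Supersaturation in distributive lattices}

Fix a convex set $X$. Define $f:L\to\{-1,0,1\}$ to be $0$ on $X$, to be $1$ on the elements outside $X$ which contain a member of $X$, and to be $-1$ elsewhere. By convexity $f$ is increasing, and for $x\subseteq y$ in $L$ we have
\begin{equation}\label{jump}
f(y)-f(x)\ge\one_X(x)+\one_X(y)-2\cdot\one_X(x)\one_X(y).
\end{equation}
For $x\in X$, let $E(x)$ be the set of all $z\in P$ on which $x$ differs from some member of $X$ comparable with $x$. For $x\notin X$, put $E(x)=\emptyset$. Let $z\in E(x)$. If $z\notin x$, then convexity shows that $x\cup\{z':z'\le z\}\in X$, and if $z\in x$, that $x\setminus\{z':z'\ge z\}\in X$. Different elements $z$ give different members of $X$, whence
\begin{equation}\label{Esum}
\sum_{x\in L}|E(x)|\le2e(X).
\end{equation}

The plan is to choose $x\in L$ uniformly at random and to identify it by asking about $m$ questions of the form ``is $p\in x$?''. A weighted sum $S$ of the centered answers is a martingale with variance $V\approx m_*/4$, so $\E|S|$ is at most about $\sqrt{2V/\pi}$. On the other hand, \eqref{jump} forces each answer to be correlated with $f(x)$. Unless $X$ has many comparable pairs, these correlations add up to about $2V|X|/|L|$. The theorem then follows from $\E[f(x)S]\le\E|S|$.

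\paragraph{Intervals and central elements.}
An \emph{interval} is a set $Q=[u,v]=\{x\in L:u\subseteq x\subseteq v\}$, where $u\subseteq v$ belong to $L$. We call the elements of $v\setminus u$ \emph{undecided} in $Q$, and note that $Q\cong J(v\setminus u)$. Prescribing whether some given elements of $P$ belong to $x$ cuts out an interval or the empty set. Write $\av gA$ for the average of a function $g$ over a set $A$.

We use two known results, stated here for intervals. The first is the theorem of Linial and Saks \cite{LS}, who obtain the constant $(3-\log_25)/4>1/6$.

\begin{lemma}\label{central}
Every interval $Q$ with $|Q|>1$ has an undecided element $p$ such that the proportion of members of $Q$ containing $p$ lies in $[1/6,5/6]$.
\end{lemma}

The second is the FKG inequality \cite{FKG} for the uniform measure, combined with Strassen's theorem \cite{Strassen}.

\begin{lemma}\label{fkg}
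Let an interval $Q$ be partitioned into a nonempty down-set $A$ and a nonempty up-set $B$. Then $\av gA\le\av gQ\le\av gB$ for every increasing function $g$. Consequently, a uniformly random $x\in A$ and a uniformly random $y\in B$ can be coupled so that $x\subseteq y$ always holds.
\end{lemma}

\paragraph{A single question.}
Say that $z\in P$ \emph{blocks} $p$ in $x$ if either $z>p$ and $z\in x$, or $z<p$ and $z\notin x$. Thus $p$ is unblocked exactly when $x\mathbin\triangle\{p\}$ is a down-set. If $p$ is blocked, then it is blocked by one of its upper or lower covers.

A question answered positively with probability $\rho$ has variance $\rho(1-\rho)$, which falls short of $1/4$ unless $\rho=1/2$. The next lemma shows that the correlation with $f$ is then large enough to make up the loss.

\begin{lemma}\label{question}
Let $Q$ be an interval with $|Q|>1$, and let $x$ be uniform in $Q$. There exist an undecided element $p$, an antichain $W$ of undecided elements, each strictly above or strictly below $p$, a number $\alpha\in[0,1]$, and a function $\tau:Q\to[0,8]$, such that the following hold with $\rho=\P(p\in x)$ and $\sigma^2=\rho(1-\rho)(1+\alpha)^2$.
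\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $1/6\le\rho\le5/6$ and $(1+\alpha)/4\le\sigma^2\le1$. The probability that $p$ is blocked in $x$ is at most $2\alpha$.
\item The value $\tau(x)$ depends only on whether $p\in x$ and on whether some element of $W$ blocks $p$ in $x$. Moreover, $(1+\alpha)\E\tau(x)=2\sigma^2$.
\item We have
$$\E\big[f(x)(\one_{p\in x}-\rho)\big]\ge\E\big[\one_X(x)\tau(x)\big]-16\,\P\big(E(x)\text{ meets }W\cup\{p\}\big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Take $p$ from Lemma \ref{central}. Reversing the order of $P$, complementing all down-sets and replacing $f$ by $-f$ preserves both \eqref{jump} and the statement. We may therefore assume that $\rho\ge1/2$. Let $Q_1$ consist of the members of $Q$ which contain $p$, and let $Q_0=Q\setminus Q_1$.

List the undecided elements strictly above $p$ as $z_1,\dots,z_k$, in such a way that each $z_j$ is maximal among $z_j,\dots,z_k$. Put
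$$R_j=\{x\in Q_1:z_1,\dots,z_j\notin x\},\qquad0\le j\le k.$$
Deleting $z_j$ maps $R_{j-1}\setminus R_j$ injectively into $R_j$, so $|R_j|\ge|R_{j-1}|/2$. Deleting $p$ maps $R_k$ injectively into $Q_0$, so $|R_k|\le|Q_0|\le|R_0|$. Let $j$ be the least index with $|R_j|\le|Q_0|/2$, or let $j=k$ if there is none. Set
$$R=R_j,\qquad R'=Q_1\setminus R,\qquad\alpha=|R'|/|Q_1|,$$
and let $W$ be the set of minimal elements of $\{z_1,\dots,z_j\}$. Then $|Q_0|/4\le|R|\le|Q_0|$, and a member of $Q_1$ lies in $R'$ exactly when it meets $W$.

Since $|R|\le|Q_0|$, we have $\rho(1+\alpha)\ge3\rho-1$. Hence
$$4\rho(1-\rho)(1+\alpha)\ge4(1-\rho)(3\rho-1)\ge1\qquad\text{for }\tfrac12\le\rho\le\tfrac56,$$
which gives $\sigma^2\ge(1+\alpha)/4$. The bound $\sigma^2\le1$ is clear. If $|R|\le|Q_0|/2$, then $\alpha\ge1/2$ and the last claim of (a) is trivial. Otherwise $R=R_k$, and $p$ is unblocked with probability $2|R_k|/|Q|\ge|R|/|Q_1|=1-\alpha$. This proves (a).

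Define $\tau$ to be $\rho$ on $Q_0$, to be $\rho(1-\rho)(1+\alpha)|Q|/|R|$ on $R$, and to be $1-\rho$ on $R'$. Then $\tau\le8$ because $|R|\ge|Q_0|/4$. For every function $g$ on $Q$,
\begin{equation}\label{tau}
\E[g\tau]=\rho(1-\rho)\big(\av g{Q_0}+(1+\alpha)\av gR+\alpha\av g{R'}\big),
\end{equation}
where terms with the factor $\alpha$ are omitted if $R'$ is empty. Taking $g=1$ proves (b).

For (c), we start from the identity
\begin{equation}\label{cov}
\E\big[f(x)(\one_{p\in x}-\rho)\big]=\rho(1-\rho)\Big(\big(\av fR-\av f{Q_0}\big)+\alpha\big(\av f{R'}-\av fR\big)\Big).
\end{equation}
The set $Q_0\cup R=\{x\in Q:z_1,\dots,z_j\notin x\}$ is an interval in which $R$ is an up-set, and $Q_1$ is an interval in which $R$ is a down-set. Lemma \ref{fkg} thus provides increasing couplings from $Q_0$ to $R$ and from $R$ to $R'$. Let $B$ be the set of $x$ for which $E(x)$ meets $W\cup\{p\}$. The two members of a coupled pair differ on $p$ in the first coupling, and on an element of $W$ in the second. So if both lie in $X$, then the one in $R$ belongs to $B$. By \eqref{jump},
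\begin{align*}
\av fR-\av f{Q_0}&\ge\av{\one_X}{Q_0}+\av{\one_X}R-2\av{\one_B}R,\\
\av f{R'}-\av fR&\ge\av{\one_X}{R'}+\av{\one_X}R-2\av{\one_B}R.
\end{align*}
Substituting these into \eqref{cov} and using \eqref{tau} gives the lower bound $\E[\one_X\tau]-2\E[\one_{B\cap R}\,\tau]$. As $\tau\le8$, this proves (c).
\end{proof}

\paragraph{The exploration.}
Put
$$\eta=m^{-1/4},\qquad\Delta=m^{3/4}\log m,\qquad V=\tfrac14(m_*-C_0\Delta),$$
where $C_0$ is a large absolute constant. Let $x$ be uniform in $L$. Independently of $x$ and of each other, let $\omega_1,\omega_2,\dots$ be $1$ with probability $\eta$ and $0$ otherwise. Start with $Q^1=L$.

At step $t$, apply Lemma \ref{question} to the current interval $Q^t$, obtaining $p_t,W_t,\alpha_t,\tau_t,\rho_t,\sigma_t$. Reveal $\omega_t$, and reveal whether $p_t\in x$. If $\omega_t=1$, carry out an \emph{audit} as well. For this, consider three antichains, each listed in a fixed order: $W_t$, the upper covers of $p_t$, and the lower covers of $p_t$. In each of them, reveal the first element which blocks $p_t$ in $x$, or reveal that there is none. An audit has at most $(m+1)^3$ outcomes. Together with the answer about $p_t$, it determines $\tau_t(x)$ and whether $p_t$ is blocked.

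The members of $Q^t$ consistent with all the answers form the next interval $Q^{t+1}$. We stop after the first step $T$ at which $|Q^{T+1}|=1$ or $\sum_{t\le T}\sigma_t^2\ge V$. Since $1/4\le\sigma_t^2\le1$, we always have
$$T\le2m\qquad\text{and}\qquad\sum_{t\le T}\sigma_t^2\le V+1.$$
Let $\F_t$ be the history before step $t$. Given $\F_t$, the element $x$ is uniform in $Q^t$.

Call an event \emph{likely} if it has probability $1-O(m^{-5})$. By Azuma's inequality, a martingale which starts at $0$ and has at most $2m$ bounded increments is likely to end at $O(\sqrt{m\log m})$.

The value $\tau_t(x)$ is usually not revealed at step $t$, so this does not apply directly to sums of such values. The audits are there to overcome this difficulty.

\begin{lemma}\label{audit}
For $t\le T$, let $g_t:Q^t\to[0,16]$ be a function determined by $\F_t$. Suppose that $g_t(x)$ is determined by $\F_{t+1}$ whenever $\omega_t=1$. Then it is likely that
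$$\sum_{t\le T}g_t(x)=\sum_{t\le T}\av{g_t}{Q^t}+O(\Delta).$$
\end{lemma}

\begin{proof}
Let $Y_t=g_t(x)-\av{g_t}{Q^t}$ for $t\le T$, and $Y_t=0$ for $t>T$. The variable $\omega_tY_t$ is determined by $\F_{t+1}$ and has mean zero given $\F_t$. So the partial sums of $\sum_t\omega_tY_t$ form a martingale. Next, $Y_t$ is determined by $x$ and $\omega_1,\dots,\omega_{t-1}$. So the partial sums of $\sum_t(\omega_t-\eta)Y_t$ form a martingale for the filtration which reveals $x$ at the outset and then the $\omega_t$ one at a time. Both sums are likely to be $O(\sqrt{m\log m})$, and their difference is $\eta\sum_tY_t$.
\end{proof}

Say that step $t$ \emph{touches} the elements of $W_t\cup\{p_t\}$.

\begin{lemma}\label{likely}
If $C_0$ is large enough, then the following events are likely.
\begin{enumerate}[label=\textup{(\roman*)}]
\item No element of $P$ is touched more than $O(\log m)$ times.
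\item $\sum_{t\le T}(1+\alpha_t)\tau_t(x)\ge2V-O(\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A touched element is undecided and is comparable with $p_t$. At least one of the two answers about $p_t$ decides it, and each answer has conditional probability at least $1/6$. A decided element is never touched again. Hence, given that an element is touched at step $s$, it is touched at $k$ later steps with probability at most $(5/6)^k$. Take $k=\lceil50\log m\rceil$, and apply a union bound over the at most $2m$ steps $s$ and the at most $m+1$ elements touched in each.

(ii) By Lemmas \ref{question}(b) and \ref{audit}, the sum is likely to equal $2\sum_{t\le T}\sigma_t^2+O(\Delta)$. It therefore suffices to show that $\sum_{t\le T}\sigma_t^2\ge V$ is likely. We do so by proving two estimates, whose implied constants do not depend on $C_0$.

The first says that it is likely that
\begin{equation}\label{long}
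|Q^{T+1}|>1\qquad\text{or}\qquad T\ge m-O(\Delta).
\end{equation}
Indeed, it is likely that at most $4m^{3/4}$ of the $\omega_t$ with $t\le2m$ equal $1$. Fix such a sequence. The exploration is then a decision tree, and the number of $x$ which it identifies within $T_0$ steps is at most $2^{T_0}(m+1)^{12m^{3/4}}$. For $T_0=m-20\Delta$ this is less than $m^{-5}|L|$.

The second says that it is likely that
\begin{equation}\label{stab}
\sum_{t\le T}\alpha_t\ge\frac{T-D}{14}-O(\Delta).
\end{equation}
Let $b$ be the number of $t\le T$ for which $p_t$ is blocked in $x$. By Lemmas \ref{question}(a) and \ref{audit}, it is likely that $b\le2\sum_t\alpha_t+O(\Delta)$. Say that $p_s$ is \emph{refuted} at the first step $t>s$ for which $p_t$ blocks $p_s$ in $x$. Call step $t$ a \emph{conflict} if $p_t$ is comparable with some $p_s$, $s<t$, which has not been refuted before step $t$. Whether step $t$ is a conflict is determined by $\F_t$. If it is, then with conditional probability at least $1/6$ some element is refuted at that step. At most $b$ elements are ever refuted, so by Azuma's inequality the number of conflicts is likely to be at most $6b+O(\Delta)$.

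Now consider the $p_t$ for which step $t$ is not a conflict and $p_t$ is unblocked in $x$. These elements are distinct and are never refuted, so they form an antichain of $P$. Thus $T-7b-O(\Delta)\le D$, and \eqref{stab} follows.

Suppose that \eqref{long} and \eqref{stab} hold but $\sum_{t\le T}\sigma_t^2<V$. Then the exploration stopped because $|Q^{T+1}|=1$, so $T\ge m-O(\Delta)$. By Lemma \ref{question}(a),
$$4V>4\sum_{t\le T}\sigma_t^2\ge T+\sum_{t\le T}\alpha_t\ge m_*-O(\Delta).$$
This is a contradiction if $C_0$ is large enough.
\end{proof}

\paragraph{The martingale.}
Let
$$\xi_t=(1+\alpha_t)(\one_{p_t\in x}-\rho_t),\qquad S=\sum_{t\le T}\xi_t.$$
Given $\F_t$, the increment $\xi_t$ has mean zero and variance $\sigma_t^2$, and $|\xi_t|\le2$. The next estimate is an instance of Lindeberg's replacement method.

\begin{lemma}\label{clt}
We have $\E|S|\le\sqrt{2V/\pi}+O(\log m)$.
\end{lemma}

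\begin{proof}
Let $h(s,r)=\E|s+\sqrt r\,Z|$, where $Z$ is a standard normal variable. Then $h_r=\frac12h_{ss}$ is the normal density with variance $r$, so $h_{sss}$ and $h_{rr}$ are $O(1/r)$ for $r\ge1$. Put $S_t=\sum_{i\le t}\xi_i$ and $r_t=V+2-\sum_{i\le t}\sigma_i^2\ge1$. For $t\le T$, Taylor's theorem gives
\begin{align*}
\E[h(S_t,r_t)\mid\F_t]&=h(S_{t-1},r_t)+\tfrac12\sigma_t^2h_{ss}(S_{t-1},r_t)+O(1/r_t)\\
&=h(S_{t-1},r_{t-1})+O(1/r_t).
\end{align*}
The numbers $r_t$ drop by at least $1/4$ at each step, so $\sum_t1/r_t=O(\log m)$. Since $h(s,r)\ge|s|$, we obtain $\E|S|\le h(0,V+2)+O(\log m)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{super}]
Apply Lemma \ref{question}(c) conditionally on $\F_t$, multiply by $1+\alpha_t\le2$, and sum over $t$. This gives
$$\E[f(x)S]\ge\E\Big[\one_X(x)\sum_{t\le T}(1+\alpha_t)\tau_t(x)\Big]-32\,\E\,\#\{t\le T:\text{step $t$ touches an element of }E(x)\}.$$
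By Lemma \ref{likely}(ii) and the nonnegativity of $\tau_t$, the first term is at least $(2V-O(\Delta))|X|/|L|-O(m^{-4})$. By Lemma \ref{likely}(i), the bound $T\le2m$ and \eqref{Esum}, the second expectation is $O(\log m)\,e(X)/|L|+O(m^{-4})$. Since $|f|\le1$, Lemma \ref{clt} yields
$$(2V-O(\Delta))\frac{|X|}{|L|}\le\sqrt{\frac{2V}\pi}+O(\log m)+O(\log m)\frac{e(X)}{|L|}.$$
It remains to substitute $4V=m_*-O(\Delta)$ and to recall that $m\le m_*\le2m$.
\end{proof}

\subsection{Application of a container lemma}

We need a version of the algorithm of Kleitman and Winston \cite{KW} which produces convex containers. The antichains of a poset correspond bijectively to its up-sets, so we count up-sets.

\begin{lemma}\label{containers}
Let $X\subseteq L$ be convex and let $K\ge2$. Then
$$\log_2\A(X)\le O\Big(\frac{|X|\log K}K\Big)+\max_Y\log_2\A(Y),$$
where $Y$ ranges over the convex subsets of $X$ in which every element is comparable with at most $K$ others.
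\end{lemma}

\begin{proof}
Fix a linear order on $X$. Given an up-set $\U$ of $X$, start with $Y=X$. As long as some element of $Y$ has at least $K/2$ elements of $Y$ strictly above it, let $y$ be the first such element. If $y\in\U$, record $y$, and delete from $Y$ both $y$ and everything above it. If $y\notin\U$, delete $y$ and everything below it. When this ends, run the dual procedure on what is left. That is, examine elements with at least $K/2$ elements strictly below them, and record those which are not in $\U$.

The set $Y$ stays convex, and in the end each of its elements is comparable with at most $K$ others. Each of the two passes records at most $2|X|/K$ elements, so there are at most $(eK/2)^{4|X|/K}$ possibilities for the two recorded sets. These sets allow us to replay the procedure, and so they determine both $Y$ and $\U\setminus Y$. Finally, $\U\cap Y$ is an up-set of $Y$.
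\end{proof}

Apply Lemma \ref{containers} with $X=L$ and $K=m^{3/4}$. The first term on the right is $O(m^{-1/4}\log m)|L|/\sqrt m$. Each container $Y$ has $e(Y)\le K|Y|$, so Theorem \ref{super} gives
$$\Big(1-O\Big(\frac{\log m}{m^{1/4}}\Big)\Big)|Y|\le\left(\sqrt{\frac2\pi}+O\Big(\frac{\log m}{m^{1/4}}\Big)\right)\frac{|L|}{\sqrt{m_*}}.$$
Since $\log_2\A(Y)\le|Y|$, this proves Theorem \ref{precise}. \qed

\section{Proof of Theorem \ref{dimension}}

Put $U=n^{D-1}/\sqrt D=|L|/(n\sqrt D)$. If $n\le400$, then Theorem \ref{precise} and the inequality $m\ge D$ already give $\log_2\A(L)=O(U)$. We therefore assume that $n>400$.

\subsection{Supersaturation in dimension $D$}

We transfer the problem to the unit cube by means of the triangular map of Knothe \cite{Knothe}. Partition $P$ into chains $C_1,\dots,C_D$, and identify $x\in L$ with the vector whose coordinates are $x_i=|x\cap C_i|$. Inclusion becomes the coordinatewise order. For $a\in[0,1)^D$, define $\Phi(a)=x$ one coordinate at a time. Having chosen $x_1,\dots,x_{i-1}$, consider the law of the $i$-th coordinate of a uniform element of $L$ which begins with these values. Let $x_i$ be the least integer at which the distribution function of this law exceeds $a_i$.

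The preimage of each $x\in L$ is a box. Its side lengths $\ell_1(x),\dots,\ell_D(x)$ are conditional probabilities, and their product is $1/|L|$. In particular, $\Phi$ carries Lebesgue measure $\lambda$ to the uniform measure on $L$.

The map $\Phi$ is increasing. To see this, let $Q=[u,v]$ and $Q'=[u',v']$ be the intervals obtained by prescribing the first $i-1$ coordinates, where the values for $Q$ are at most those for $Q'$. Then $u\cap u'\in Q$ and $v\cup v'\in Q'$, so $u\subseteq u'$ and $v\subseteq v'$. Inside $[u,v']$, the set $Q$ is a down-set and $Q'$ is an up-set. By Lemma \ref{fkg}, the $i$-th coordinate is stochastically at least as large on $Q'$ as on $Q$. The claim follows by induction on $i$.

\begin{lemma}\label{super2}
Let $D\le K\le nD/400$, and let $X\subseteq L$ be a convex set in which every element is comparable with at most $K$ others. Then $|X|\le1200\,KU/D$.
\end{lemma}

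\begin{proof}
Let $\widetilde X=\Phi^{-1}(X)$. A line in direction $i$ is cut into segments by the boxes, and $\Phi$ is constant on each segment. By convexity, the segments lying in $\widetilde X$ are consecutive. For $a\in\widetilde X$, let $k_i(a)$ be the number of such segments on the line through $a$ in direction $i$. The other $k_i(a)-1$ segments give members of $X$ which are comparable with $\Phi(a)$ and first differ from it in coordinate $i$. Hence $\sum_i(k_i(a)-1)\le K$, and so $\prod_ik_i(a)\le(2K/D)^D$. Put
$$y_i(a)=\frac1{k_i(a)\,\ell_i(\Phi(a))},\qquad r=\frac{nD}{2K}\ge200.$$
Then $\prod_iy_i\ge r^D$ on $\widetilde X$. Moreover, $y_i$ has integral $1$ over the intersection of $\widetilde X$ with any line in direction $i$ that meets it. Consequently,
\begin{equation}\label{proj}
\int_{\widetilde X\cap B}y_i\le\lambda(B)\qquad\text{whenever $B$ is a union of lines in direction $i$.}
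\end{equation}

Define $f$ from $X$ as in Section 2.1, and let $G(s)=s(1-s)$. Suppose that a line in direction $i$ meets $\widetilde X$ in the range $s\le a_i<s'$. Along this line,
$$\int_0^1f(\Phi(a))(2a_i-1)\,da_i=G(s)+G(s'),\qquad\int_s^{s'}G(a_i)\,y_i\,da_i\le G(s)+(s'-s).$$
On all other lines the first integral is nonnegative, because $f\circ\Phi$ is increasing. Integrating over the lines and summing over $i$, we get
$$\int_{\widetilde X}\sum_iG(a_i)\,y_i\le\int\Big|\sum_i(2a_i-1)\Big|+D\lambda(\widetilde X)\le\sqrt D+D\lambda(\widetilde X).$$

Let $H_i=G(a_i)+D^{-1/2}$, and let $B_i$ be the set on which $\prod_{j\ne i}H_j\le100^{-D}\sqrt D$. Since $\int_0^1G^{-1/2}=\pi$, Markov's inequality gives $\lambda(B_i)\le\pi^{D-1}10^{-D}D^{1/4}$, and thus $\sum_i\lambda(B_i)\le1$. Applying \eqref{proj} to the whole cube and to each $B_i$, we obtain
$$\int_{\widetilde X}\sum_i(H_i+\one_{B_i})\,y_i\le3\sqrt D+D\lambda(\widetilde X).$$
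At every point, either $\prod_iH_i\ge100^{-D}$, or the point lies in all the sets $B_i$. In both cases, the AM--GM inequality shows that the integrand is at least $Dr/100$. As $r\ge200$, it follows that $\lambda(\widetilde X)\le600/(r\sqrt D)$, which is the claimed bound.
\end{proof}

\subsection{Iterating the container lemma}

When $n$ is very large, it is too expensive to apply Lemma \ref{containers} to all of $L$. We first locate an up-set $\U$ of $L$ on a coarse grid. Let $s=\lfloor n/2\rfloor$, and record which points of $\{0,1/s,\dots,(s-1)/s\}^D$ are mapped into $\U$ by $\Phi$. These points form an up-set of $[s]^D$. Slicing the grid into planes, as in \cite{MS}, shows that the number of possible records is at most
$$\binom{2s}s^{s^{D-2}}\le4^{s^{D-1}}=2^{O(U)}.$$

The record determines $\U$ outside a convex set $X_0$. This set consists of the elements of $L$ which neither contain the image of a recorded point nor are contained in the image of an unrecorded one. Divide the cube into $s^D$ cells whose lower corners are the grid points. If a cell meets $\Phi^{-1}(X_0)$, then its lower corner is the last unrecorded grid point on its diagonal in the direction $(1,\dots,1)$. There are at most $Ds^{D-1}$ diagonals, so
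$$|X_0|\le\min(|L|,\,D|L|/s).$$

Now apply Lemma \ref{containers} repeatedly, starting from $X_0$, with the parameters
$$K_0=\min(nD/400,\,D^3),\qquad K_{j+1}=\max(K_j/2,\,D).$$
We stop after the application with $K_j=D$, so there are $O(\log D)$ applications. For either value of $K_0$, the first one contributes
$$O\Big(\frac{|X_0|\log K_0}{K_0}\Big)=O\Big(\frac{|L|\log D}{nD}\Big)=O(U).$$
By Lemma \ref{super2}, the containers produced with parameter $K_j$ have size $O(K_jU/D)$. Each later application therefore contributes $O(U\log D/D)$, and the final containers have size $O(U)$. Adding these terms gives $\log_2\A(L)=O(U)$. \qed

\section{Proof of Corollary \ref{ramsey}}

The first assertion follows from Theorem \ref{main}, since $L_k$ is a distributive lattice and $N_{k+1}(q,n)=\A(L_k)+1$.

For the second, let $L=J([3]^q)$, so that $|L|=P_{q-1}(3)$. Let $\Lambda_0,\dots,\Lambda_{2q}$ be the levels of $[3]^q$, and put $\ell=|\Lambda_q|\le\log_2|L|$. Down-sets of equal size form an antichain in $L$. It is therefore enough to find a size which is taken by at least $(1-o(1))\sqrt{2/(\pi\ell)}\,|L|$ down-sets.

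Jenssen, Park and Sarantis \cite[Theorems 1.3 and 1.4]{JPS} proved that, as $q\to\infty$, almost every antichain $I$ of $[3]^q$ has two properties. First, $I\subseteq\Lambda_{q-1}\cup\Lambda_q\cup\Lambda_{q+1}$. Second, each component of $I\setminus\Lambda_q$ in the square of the Hasse diagram has at most two elements. Apply this to the maximal elements of a down-set $x$, and to the minimal elements of its complement. We find that all but $o(|L|)$ down-sets belong to the following family $L'$.

Call a set $\gamma$ a \emph{defect} if it is contained in $\Lambda_{q-1}$ or in $\Lambda_{q+1}$, and is either a singleton or a pair with a common neighbor in $\Lambda_q$. Let $\partial\gamma$ be its neighborhood in $\Lambda_q$, so that $q/2\le|\partial\gamma|\le2q$. A member of $L'$ is built by starting from $\Lambda_0\cup\dots\cup\Lambda_{q-1}$ and choosing a family $\Gamma$ of defects with pairwise disjoint neighborhoods. We remove the lower defects, add the upper defects together with their neighborhoods, and add an arbitrary subset of $\Lambda_q\setminus\bigcup_{\gamma\in\Gamma}\partial\gamma$. This representation is unique.

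For a uniformly random $x\in L'$, the family $\Gamma$ thus follows a hard-core model with activities $2^{-|\partial\gamma|}\le2^{-q/2}$. There are at most $\ell q^{O(1)}$ defects, and each is incompatible with at most $q^{O(1)}$ others. Given $\Gamma$, we have
$$|x|=c+F(\Gamma)+\Big(\mathrm{Bin}\big(\ell',\tfrac12\big)-\frac{\ell'}2\Big),\qquad F(\Gamma)=\sum_{\gamma\in\Gamma}\pm\Big(|\gamma|+\frac{|\partial\gamma|}2\Big).$$
Here $c$ is a constant, $\ell'=\ell-\sum_{\gamma\in\Gamma}|\partial\gamma|$, and the sign is positive for the upper defects.

The row sums of the Dobrushin influence matrix of this model are at most $q^{O(1)}2^{-q/2}\le1/2$. Under this condition, the Poincar\'e inequality of Wu \cite{Wu} bounds the variance of any function by twice the sum of its expected single-site conditional variances. Hence both $\operatorname{Var}F$ and $\E(\ell-\ell')$ are at most $\ell q^{O(1)}2^{-q/2}=o(\ell)$. With probability $1-o(1)$ we therefore have $F=\E F+o(\sqrt\ell)$ and $\ell'\sim\ell$. By the local limit theorem for the binomial distribution, $|x|$ equals $\lfloor c+\E F\rfloor$ with probability at least $(1-o(1))\sqrt{2/(\pi\ell)}$, as required. \qed

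\end{document}
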